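# The decay rate of the heat semigroup in tubes with long-range twist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krejčiřík and Zuazua showed that a compactly supported twist raises the polynomial decay rate of the shifted Dirichlet heat semigroup in a tube from 1/4 to at least 3/4. They asked what happens for slowly decaying twists. We prove the bound $t^{-3/4}$ for every bounded twist and characterise the tubes for which it is sharp. For every twist vanishing at infinity we determine the logarithmic asymptotics of the semigroup, and hence the exact decay rate. Every rate in $[3/4,\infty]$ occurs. No regularity of the cross-section is assumed.

## 1. Introduction

Let $\omega\subset\mathbb R^2$ be bounded, open and connected, let $\theta:\mathbb R\to\mathbb R$ be Lipschitz, and put $\alpha=\theta'$. The tube $\Omega_\theta$ is obtained from $\mathbb R\times\omega$ by rotating the section $\{x\}\times\omega$ through the angle $\theta(x)$. Let $E_1<E_2\le\dots$ be the Dirichlet eigenvalues of $\omega$, with real orthonormal eigenfunctions $J_j$, and let $J=J_1>0$.

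Untwisting the tube [KZ, §2] identifies $-\Delta_D^{\Omega_\theta}-E_1$ with the operator $H\ge0$ of the form
$$q[\psi]=\int_{\mathbb R\times\omega}\big((\partial_x\psi-\alpha\partial_\tau\psi)^2+|\nabla_y\psi|^2-E_1\psi^2\big)\,dx\,dy,\qquad \psi\in H^1_0(\mathbb R\times\omega),$$
where $\partial_\tau=y_2\partial_{y_1}-y_1\partial_{y_2}$. Set
$$v=\partial_\tau J,\qquad v_j=\int_\omega vJ_j,\qquad \kappa=\int_\omega v^2,\qquad b_j=\sqrt{E_j-E_1}.$$

**Throughout, the tube is twisted:** $\alpha\not\equiv0$ and $\kappa>0$. The second condition means that $\omega$ is not rotationally symmetric about the origin [KZ, proof of Lemma 3.1]. With $K(x)=e^{x^2/4}$ and $S(t)=e^{-tH}$, we study
$$N(t)=\|S(t)\|_{L^2(K)\to L^2}=\|K^{-1/2}S(t)\|,\qquad \Gamma=\liminf_{t\to\infty}\frac{-\log N(t)}{\log t}.$$
The number $\Gamma$ is the decay rate of [KZ].

### Previous results

Building on the Hardy inequality of Ekholm, Kovařík and Krejčiřík [EKK], Krejčiřík and Zuazua [KZ] proved $\Gamma\ge3/4$ for continuous, compactly supported $\alpha$. In [KZ, §6] they raised three questions.

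1. Is $\Gamma=3/4$ for compactly supported $\alpha$?
2. Is $\Gamma\ge3/4$ if $\alpha$ merely vanishes at infinity?
3. Can $\Gamma$ exceed $3/4$ if $\alpha$ decays slowly?

The strongest later result I know is due to Grillo, Kovařík and Pinchover [GKP]. They assume that $\omega$ is a $C^2$ domain containing the origin, that $\theta''$ is Hölder continuous, and that $\alpha$ has compact support. They prove two-sided on-diagonal heat kernel bounds, of order $t^{-3/2}$ at a fixed point, and deduce $N(t)\le C(1+t)^{-3/4}$. This settles question 1 in their class. I know of no previous answer to questions 2 and 3.

### New results

Define an effective potential by
$$V=\frac12\sum_{j\ge2}v_j^2\big((\alpha_j^+)^2+(\alpha_j^-)^2\big),\qquad \alpha_j^\pm(x)=b_j\int_0^\infty e^{-b_jr}\alpha(x\pm r)\,dr. \tag{1}$$
It is bounded, and it vanishes at infinity if $\alpha$ does.

**Theorem 1.** Let $\alpha$ be bounded, with no condition at infinity.

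(a) For $t\ge1$,
$$\|S(t)u\|\le Ct^{-3/4}\int_{\mathbb R}(1+|x|)\,\|u(x,\cdot)\|_{L^2(\omega)}\,dx .$$
In particular $N(t)\le C(1+t)^{-3/4}$.

(b) If at least one of the two integrals $\int_0^\infty xV(\pm x)\,dx$ is finite, then $N(t)\asymp(1+t)^{-3/4}$. Otherwise $N(t)=o(t^{-3/4})$.

By Jensen's inequality in (1) and Fubini's theorem, the first alternative holds if $\int_0^\infty x\,\alpha(\pm x)^2dx<\infty$ for one sign. Thus questions 1 and 2 have positive answers for all cross-sections.

For $\lambda>0$, call a pair $(R,k)$, with $R\ge1$ and $0\le k\in L^\infty(1,R)$, *$\lambda$-admissible* if
$$\int_1^R(k^2+\lambda)\zeta^2\le q_V[\zeta]:=\int(\zeta'^2+V\zeta^2)\qquad\text{for all }\zeta\in H_0^1(0,\infty). \tag{2}$$
Let $d_+(\lambda)$ be the supremum of $\int_1^Rk$ over these pairs. It is an Agmon length of the barrier $V$ at energy $\lambda$. Define $d_-$ in the same way from $V(-x)$, put $d=\min(d_+,d_-)$, and set
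$$A(\lambda)=\tfrac12\log\tfrac1\lambda+d(\lambda),\qquad \Lambda(t)=\inf_{0<\lambda\le1}\big(\lambda t+A(\lambda)\big). \tag{3}$$

**Theorem 2.** If $\alpha(x)\to0$ as $|x|\to\infty$, then
$$\lim_{t\to\infty}\frac{-\log N(t)}{\Lambda(t)}=1\qquad\text{and}\qquad \Gamma=\frac12+\liminf_{\lambda\to0}\frac{d(\lambda)}{\log(1/\lambda)}.$$

**Corollary 3.** Suppose $\alpha(x)=|x|^{-a}(\beta_\pm(x)+o(1))$ as $x\to\pm\infty$, where $0<a\le1$ and $\beta_\pm=\sum_\nu\hat\beta_\pm(\nu)e^{i\nu x}$ are bounded periodic functions. Put
$$c_\pm=\sum_\nu|\hat\beta_\pm(\nu)|^2\sum_{j\ge2}\frac{v_j^2b_j^2}{b_j^2+\nu^2},\qquad c=\min(c_+,c_-).$$
For constant $\beta_\pm$ this is $c_\pm=\kappa\beta_\pm^2$.

(a) If $a=1$, then
$$\Gamma=\tfrac12+\tfrac14\sqrt{1+4c}.$$

(b) If $a<1$ and $c>0$, then, with $I_a=\int_0^1(z^{-2a}-1)^{1/2}dz$,
$$-\log N(t)\sim\frac{1+a}{1-a}\Big(\frac{1-a}{2a}I_a\Big)^{\frac{2a}{1+a}}c^{\frac1{1+a}}\;t^{\frac{1-a}{1+a}}.$$

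This answers question 3. The dependence on the frequencies $\nu$ shows that $V$ cannot in general be replaced by $\kappa\alpha^2$, the effective potential known from the thin-tube limit [BMT]. Our results concern the semigroup; we do not extend the pointwise kernel estimates of [GKP].

Analogous polynomial and stretched-exponential regimes are known for Schrödinger operators with decaying potentials [IKO, CW]. Those results do not apply here, because twisting changes the principal part of the operator and couples all transverse modes. Our proofs use the ideas behind Kato's inequality, the exponential weights of Agmon and Davies [Ag, Da], and the construction of Hardy weights from positive solutions [DFP].

## 2. Cross-sectional norms

We work with real functions, regarded as maps $x\mapsto\psi(x)\in L^2(\omega)$. We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the inner product and norm of $L^2(\omega)$, and $\|\cdot\|$ for $L^2$ norms that include integration in $x$. Constants $C$ depend only on $\omega$ and $\theta$, except that in Section 5 they may also depend on a fixed solution $h$. Reflection in $x$ exchanges the two ends and replaces $V(x)$ by $V(-x)$.

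Let $B=(-\Delta_D^\omega-E_1)^{1/2}$ and $D\psi=\psi'-\alpha\partial_\tau\psi$, and put
$$[\psi,\xi]=\langle D\psi,D\xi\rangle+\langle B\psi,B\xi\rangle,\qquad[\psi]=[\psi,\psi]^{1/2}.$$
Then $q(\psi,\xi)=\int[\psi,\xi]\,dx$. Functions to which we apply this notation lie in $H^1_{\rm loc}(L^2(\omega))\cap L^2_{\rm loc}(H_0^1(\omega))$. Equations $H\psi=F$ on an interval are understood weakly.

The operator $\partial_\tau$ is skew-symmetric on $H_0^1(\omega)$. Hence $v\perp J$, and
$$\langle\psi,\xi\rangle'=\langle D\psi,\xi\rangle+\langle\psi,D\xi\rangle,\qquad \big||\psi|'\big|\le|D\psi|. \tag{4}$$
For a scalar function $m(x)$, the product rule gives
$$q(m\psi,\xi)=q(\psi,m\xi)+\int m'\big(\langle\psi,D\xi\rangle-\langle D\psi,\xi\rangle\big), \tag{5}$$
$$q[m\psi]=q(\psi,m^2\psi)+\|m'\psi\|^2, \tag{6}$$
$$H(m\psi)=mH\psi-2m'D\psi-m''\psi\qquad(m\text{ smooth}). \tag{7}$$

If $H\psi=F\in L^2_{\rm loc}$ and $n=|\psi|$, then in the sense of distributions
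$$\tfrac12(n^2)''=[\psi]^2-\langle F,\psi\rangle,\qquad n''\ge-|F|. \tag{8}$$
The identity follows by testing with $m\psi$, and it shows that $n^2\in C^1$. For $n_\delta=(n^2+\delta^2)^{1/2}$, the identity and (4) give $n_\delta n_\delta''\ge-|F|n$. Letting $\delta\to0$ proves the inequality.

**Compactness.** On a compact interval $I$, a family with $\int_I(|\psi|^2+[\psi]^2)$ bounded is bounded in $H^1(I\times\omega)$ and precompact in $C(I;L^2(\omega))$. Indeed, it is equicontinuous, and $\psi(x)$ is within $O(\sqrt\delta)$ of its mean over an adjacent interval of length $\delta$. For fixed $\delta$ these means are bounded in $H_0^1(\omega)$, which embeds compactly in $L^2(\omega)$. By (6) with a cutoff $m$, this applies locally to solutions of $H\psi=F$ whenever $\psi$ and $F$ are locally bounded in $L^2$.

Fix $I_0=[-L,L]$ on which $\alpha\not\equiv0$.

**Lemma 4.** We have
$$\max_{I_0}|\psi|^2\le C\int_{I_0}[\psi]^2, \tag{9}$$
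$$\sup_x\frac{|\psi(x)|^2}{1+|x|}+\int\frac{|\psi|^2}{1+x^2}\le Cq[\psi]. \tag{10}$$

*Proof.* For (9) we argue as in [KZ, Lemma 3.1]. If it fails, compactness gives $\psi$ with $\max_{I_0}|\psi|=1$ and $[\psi]=0$ on $I_0$. Then $\psi=\varphi(x)J$ and $\varphi'J-\alpha\varphi v=0$. So $\varphi=\pm1$ and $\alpha v=0$ on $I_0$, a contradiction.

For (10), apply Cauchy–Schwarz and the classical Hardy inequality to $|\psi(x)|-|\psi(0)|$, and use (4) and (9). ∎

## 3. Proof of Theorem 1(a)

Let $\|u\|=1$, $t\ge1$, $\psi=S(t)u$ and $n=|\psi|$. The spectral theorem and (4) give $\|n'\|\le t^{-1/2}$ and $\|H\psi\|\le t^{-1}$.

By (8), $n'(x)\le n'(z)+\int_x^z|H\psi|$ for almost all $x<z$. Average over $z\in(x,x+\sqrt t)$, and argue symmetrically for $-n'$. This gives
$$\|n'\|_\infty\le t^{-1/4}\|n'\|+t^{1/4}\|H\psi\|\le2t^{-3/4}.$$
Let $M=\max_{I_0}n$. By (9) and (8),
$$C^{-1}M^2\le\tfrac12(n^2)'\Big|_{-L}^{L}+\int_{I_0}\langle H\psi,\psi\rangle\le4Mt^{-3/4}+\sqrt{2L}\,Mt^{-1}.$$
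Thus $M\le Ct^{-3/4}$, and
$$|(S(t)u)(x)|\le C(1+|x|)\,t^{-3/4}\|u\|. \tag{11}$$
Part (a) is the dual estimate, together with $N\le1$. ∎

## 4. An adapted transverse mode

Define
$$w=\sum_{j\ge2}\frac{v_j}{2b_j}(\alpha_j^--\alpha_j^+)J_j,\qquad p=-\sum_{j\ge2}\frac{v_j}2(\alpha_j^++\alpha_j^-)J_j.$$
Since $(\alpha_j^\pm)'=\pm b_j(\alpha_j^\pm-\alpha)$, the coefficients satisfy $w_j'=p_j+\alpha v_j$ and $p_j'=b_j^2w_j$. Summing over $j$ gives, for every $\xi$,
$$w'=p+\alpha v,\qquad|p|^2+|Bw|^2=V,\qquad\langle p,\xi\rangle'=\langle p,\xi'\rangle+\langle Bw,B\xi\rangle. \tag{12}$$

The gap $b_2>0$ gives $|u|+|\partial_\tau u|\le C|Bu|$ for $u\perp J$. In particular $|w|+|\partial_\tau w|\le C\sqrt V$. Put
$$g=\frac{J+w}{|J+w|},\qquad W=[g]^2,\qquad\eta=|\alpha|+\sqrt V.$$
We have $D(J+w)=p-\alpha\partial_\tau w$. The vector $Dg$ is the projection of this vector onto $g^\perp$, divided by $|J+w|$. Since $\langle p,g\rangle=O(V)$ and $\eta$ is bounded,
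$$|Dg-p|+|Bg-Bw|\le C\eta\sqrt V,\qquad|W-V|\le C\eta V. \tag{13}$$

Every $\psi$ decomposes as $\varphi g+\xi$, with $\varphi=\langle\psi,g\rangle$ and $\xi(x)\perp g(x)$. For $\xi\perp g$ we have $\langle\xi,J\rangle=-\langle\xi,w\rangle$ with $w\perp J$. Hence
$$|\xi|+|\partial_\tau\xi|\le C|B\xi|. \tag{14}$$
For scalar $\zeta,\varphi$ and $\xi\perp g$, (4) gives
$$q(\zeta g,\varphi g)=\int(\zeta'\varphi'+W\zeta\varphi),\qquad q(\zeta g,\xi)=\int\big(\zeta[g,\xi]-\zeta'\langle Dg,\xi\rangle\big). \tag{15}$$

## 5. Proof of Theorem 1(b)

Consider the following property.

(P) There is $h\ne0$ with $Hh=0$ on $\mathbb R$ and $|h(x)|\le C(1+|x|)$.

The four steps below prove the assertion.

**Step 1: (P) implies $N(t)\gtrsim(1+t)^{-3/4}$.** Let $\chi_\ell(x)=\chi_1(x/\ell)$, where $\chi_1\in C_c^\infty(\mathbb R;[0,1])$ equals 1 on $[-1,1]$. By (6), $\int_{-\ell}^\ell[h]^2\le C\ell$ for all $\ell\ge1$. By (7), $h_\ell=\chi_\ell h$ therefore satisfies $\|h_\ell\|\le C\ell^{3/2}$ and $\|Hh_\ell\|\le C\ell^{-1/2}$.

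The identity $h_\ell=S(t)h_\ell+\int_0^tS(t')Hh_\ell\,dt'$ and part (a) give
$$\|K^{-1/2}h_\ell\|\le CN(t)\ell^{3/2}+Ct^{1/4}\ell^{-1/2}.$$
The left side is bounded below for large $\ell$. Take $\ell$ to be a large fixed multiple of $\sqrt{1+t}$.

**Step 2: $\limsup t^{3/4}N(t)>0$ implies (P).** Choose $t_i\to\infty$ and $\|u_i\|=1$ such that $\psi_i=t_i^{3/4}S(t_i)u_i$ has $\|K^{-1/2}\psi_i\|$ bounded below. By (11), $|\psi_i(x)|\le C(1+|x|)$. Also $\|H\psi_i\|\le t_i^{-1/4}$. A subsequence converges locally uniformly to a solution $h$ of $Hh=0$, and $h\neq0$ by dominated convergence.

**Step 3: (P) implies that one of the integrals is finite.** By (8), $n=|h|$ is convex. If $n$ were constant, (8) would give $[h]=0$, and (9) would give $n=0$. So after a reflection we may assume that $n'$ has a finite positive limit at $+\infty$.

For large $x$ put $e=h/n$. Then (8) reads $n''=[e]^2n$, whence $\int^\infty x[e]^2<\infty$. Write $e=\gamma J+u$ with $u\perp J$. Then
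$$|u|+|\partial_\tau u|\le C[e],\qquad\gamma'=\langle De,J\rangle-\alpha\langle u,v\rangle=O([e]).$$
Thus $\gamma$ is uniformly continuous and $1-\gamma^2=|u|^2$ is integrable, so $\gamma^2\to1$. Changing the sign of $h$ if necessary, we have $\gamma\ge1/2$ for large $x$.

By (12),
$$\langle p,w\rangle'=V+\alpha\langle p,v\rangle,\qquad\langle p,u\rangle'=\langle p,e\rangle'=\alpha\gamma\langle p,v\rangle+O(\sqrt V[e]).$$
The bounded function $G=\langle p,\gamma w-u\rangle$ therefore satisfies $G'=\gamma V+O(\sqrt V[e])$. Consequently
$$V\le4G'+C[e]^2,\qquad|G|\le C(V+[e]^2).$$
Multiply the first inequality by $\rho=xe^{-\delta x}$ and integrate by parts on $(X,\infty)$, using $|\rho'|\le(X^{-1}+\delta)\rho$. For large $X$ and small $\delta$, the resulting multiple of $\int\rho V$ can be absorbed on the left. This leaves
$$\int_X^\infty\rho V\le CX+C\int_X^\infty x[e]^2.$$
Let $\delta\to0$.

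**Step 4: $\int_0^\infty xV<\infty$ implies (P).** Take $X$ large, so that $\delta=\int_X^\infty xW$ is small. For $R>X+1$, let $\psi$ minimise $\int_X^R[\psi]^2$ subject to $\psi(X)=0$ and $\psi(R)=(R-X)g(R)$. A minimiser exists by (4) and compactness. It solves $H\psi=0$, so convexity gives $|\psi(x)|\le x-X$.

Write $\psi=\varphi g+\xi$ with $\xi\perp g$. Then $\xi$ vanishes at both endpoints. Testing with $\zeta g$ and using (15), we see that
$$z:=\varphi'-\langle Dg,\xi\rangle\quad\text{satisfies}\quad z'=W\varphi+[g,\xi].$$
Put $M=\sup|z|$ and $Z^2=\int_X^R[\xi]^2/x$. Note that $|\varphi|+|\varphi'|\le C(1+M)x$ and $\int\sqrt W[\xi]\le\sqrt\delta\,Z$. Testing with $\xi/x$ and using (14) and (15) gives
$$(1-C/X)Z^2\le q(\xi,\xi/x)=-q(\varphi g,\xi/x)\le C(1+M)\sqrt\delta\,Z.$$
Hence $\int\sqrt W[\xi]\le C(1+M)\delta$, and so $\int|z'|\le C(1+M)\delta$.

The mean of $\varphi'$ on $(X,R)$ is 1. It follows that $\sup|z-1|\le C(1+M)\delta$. For large $X$ we conclude, uniformly in $R$, that $M\le2$ and $\varphi(X+1)\ge1-C\delta\ge1/2$.

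Let $R\to\infty$ along a subsequence. We obtain a solution $h_0$ on $(X,\infty)$ which, by convexity, satisfies
$$(x-X)/2\le|h_0(x)|\le x-X\qquad(x\ge X+1).$$
Let $m$ be smooth, equal to 0 for $x\le X+1$ and to 1 for $x\ge X+2$. By (7), $H(mh_0)$ is in $L^2$ and has bounded support. By (10) and the Riesz representation theorem, there is $h_1$ with $Hh_1=H(mh_0)$ and $|h_1(x)|^2\le C(1+|x|)$. Then $h=mh_0-h_1$ verifies (P). ∎

## 6. Reduction to one dimension

From now on $\alpha\to0$ at infinity, and hence $\eta\to0$.

**Lemma 5.** Let $\varepsilon$ be small and suppose $\eta\le\varepsilon$ for $|x|\ge X$. If $\psi=\zeta g+\xi\in H^1_0(\mathbb R\times\omega)$, with $\xi\perp g$, vanishes for $|x|\le X$, then
$$\big|q[\psi]-q_V[\zeta]-q[\xi]\big|\le C\varepsilon\big(q_V[\zeta]+q[\xi]\big), \tag{16}$$
$$q_V[\,|\psi|\,]\le(1+C\varepsilon)q[\psi]. \tag{17}$$

*Proof.* By (12)–(14), $[g,\xi]=\langle p,\xi\rangle'+O(\eta\sqrt V[\xi])$. Insert this in (15) and integrate by parts:
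$$|q(\zeta g,\xi)|\le C\varepsilon\int\big(|\zeta'|+\sqrt V|\zeta|\big)[\xi].$$
Together with $|W-V|\le C\varepsilon V$, this proves (16).

Since $|\psi|^2=\zeta^2+|\xi|^2$, we have $(|\psi|')^2\le\zeta'^2+|D\xi|^2$. Also $V|\xi|^2\le|B\xi|^2$ for small $\varepsilon$. Thus $q_V[|\psi|]\le q_V[\zeta]+q[\xi]$, and (17) follows. ∎

For $X\ge1$ and $0<\varepsilon<1$ we use the cutoff $\chi=\min\{1,\varepsilon\log_+(|x|/X)\}$. It equals 1 for $|x|\ge Y:=Xe^{1/\varepsilon}$, and $|\chi'|\le\varepsilon/|x|$. By (10) and the classical Hardy inequality,
$$q[\chi\psi]\le(1+C\varepsilon)q[\psi],\qquad q_V[\chi\zeta]\le(1+2\varepsilon)^2q_V[\zeta]\quad(\zeta\in H_0^1(0,\infty)). \tag{18}$$

**Lemma 6.** (i) Every admissible $k$, extended by zero, satisfies $\int_x^{x+1}k\le C$ for $x\ge1$. The functions $d_\pm$ are finite, nonnegative and nonincreasing.

(ii) Given $s\in(0,1)$ and $X\ge1$, there are $Y>X$ and $\lambda_0>0$ with the following property. If $\lambda\le\lambda_0$, $R\ge Y$, $k\ge0$ is bounded, and
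$$s\int_X^R(k^2+\lambda)\zeta^2\le q_V[\zeta]\qquad\text{for all }\zeta\in C_c^\infty(X,\infty),$$
then $d_+(s^2\lambda)\ge s\int_Y^Rk$.

*Proof.* (i) For the first claim, test (2) with translates of a fixed bump. Since $V\to0$, all distant translates of a sufficiently wide bump satisfy $q_V[\zeta]<\lambda\|\zeta\|^2$. This bounds $R$ in terms of $\lambda$, so $d_\pm$ is finite. The other claims follow from the definition.

(ii) The hypothesis extends by density to $H_0^1(X,\infty)$. Applying it to $\chi\zeta$, with $\zeta\in H_0^1(0,\infty)$, gives
$$s^2\int_Y^R(k^2+\lambda)\zeta^2+s^2\lambda\int_1^Y\zeta^2\le\big(s(1+2\varepsilon)^2+\lambda Y^2\big)q_V[\zeta].$$
Choose $\varepsilon$ and then $\lambda_0$ so that the factor on the right is at most 1. Then $(R,sk1_{(Y,R)})$ is $s^2\lambda$-admissible. ∎

By (3) and Lemma 6(i), $\frac12\log t\le\Lambda(t)=o(t)$. We shall prove that for every $s\in(0,1)$ and all large $t$,
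$$s^4\Lambda(t)-C_s\le-\log N(t)\le s^{-4}\Lambda(t)+C_s. \tag{19}$$
This gives the first assertion of Theorem 2.

The formula for $\Gamma$ then follows from two observations. First, $\Lambda(t)\le1+A(1/t)$. Second, a bound $A(\lambda)\ge\gamma\log(1/\lambda)-O(1)$ with $\gamma>0$ implies $\Lambda(t)\ge\gamma\log t-O(1)$.

## 7. The upper bound for $N(t)$

**A weight.** For each end choose a $\lambda$-admissible pair $(R_\pm,k_\pm)$ with $\int k_\pm\ge d(\lambda)-1$, and extend $k_\pm$ by zero. Take $\varepsilon,X$ as in Lemma 5 and $\chi,Y$ as in (18). Define
$$f_0=\min_\pm\int_Y^\infty k_\pm,\qquad f(x)=\min\Big\{f_0,\int_{\max(|x|,Y)}^\infty k_\pm\Big\}\quad\text{for }\pm x\ge0.$$
The function $f$ is Lipschitz, nonnegative, compactly supported, and constant on $[-Y,Y]$.

Apply (2) to $|\chi\psi|$ on each half-line and use (17) and (18). On $[-Y,Y]$ use (10). This gives, for all $\psi\in H^1_0(\mathbb R\times\omega)$,
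$$\int\big(f'^2+\lambda1_{\{f>0\}}\big)|\psi|^2\le(1+C\varepsilon+C\lambda Y^2)\,q[\psi]\le s^{-1}q[\psi], \tag{20}$$
once we fix $\varepsilon$ small and take $\lambda\le\lambda_0(s)$. By Lemma 6(i),
$$f(x)\ge d(\lambda)-C_s-C|x|. \tag{21}$$

**Spectral projections.** Let $P_\lambda=1_{[0,s^3\lambda]}(H)$, $\Theta=e^{sf}$ and $M=\|\Theta P_\lambda\|<\infty$. Take $\psi\in\operatorname{Ran}P_\lambda$ with $\|\psi\|\le1$. Then $H\psi\in\operatorname{Ran}P_\lambda$ and $\|H\psi\|\le s^3\lambda$. By (6) and (20),
$$\begin{aligned}s^3\lambda M^2\ge\int\langle\Theta H\psi,\Theta\psi\rangle&=q[\Theta\psi]-s^2\|f'\Theta\psi\|^2\\&\ge(1-s)q[\Theta\psi]+s^2\lambda\big(\|\Theta\psi\|^2-1\big).\end{aligned}$$
Taking the supremum over $\psi$ gives $M^2\le(1-s)^{-1}$. The same inequality then gives $q[\Theta\psi]\le C_s\lambda$. By (10), (21) and the Gaussian growth of $K$,
$$\|K^{-1/2}P_\lambda\|\le C_s\sqrt\lambda\,e^{-sd(\lambda)}\le C_se^{-sA(\lambda)}.$$
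After enlarging $C_s$, this holds for all $\lambda\le1$, because $A$ is bounded on $[\lambda_0,1]$.

**The semigroup.** If $\|K^{1/2}u\|=1$, the spectral theorem gives
$$\begin{aligned}\|S(t)u\|^2&=\int_0^\infty2ts^3e^{-2ts^3\lambda}\|P_\lambda u\|^2d\lambda\\&\le C_s\int_0^1te^{-2ts^3\lambda-2sA(\lambda)}d\lambda+e^{-2ts^3}.\end{aligned}$$
We have $ts^3\lambda+sA(\lambda)\ge s^4\Lambda(t)+s^3(1-s)t\lambda$ and $\Lambda(t)=o(t)$. So the right side is at most $C_se^{-2s^4\Lambda(t)}$. This proves the first inequality in (19).

## 8. The lower bound for $N(t)$

We first show that positive solutions of low energy are close to the lowest transverse mode. This replaces the boundary Harnack principle, which is not available for arbitrary $\omega$.

**Lemma 7.** For every $\varepsilon>0$ there is $\delta=\delta(\varepsilon,\omega)>0$ with the following property. Suppose $|\alpha|\le\delta$ and $0\le U(x)\le\delta$ on $(X,\infty)$. Let $\psi\ge0$ be nonzero, vanish for $x\le X$, have $|\psi|$ bounded, and solve $H\psi=U\psi$ on $(X,\infty)$. Then
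$$\big|\psi(x)-|\psi(x)|J\big|<\varepsilon|\psi(x)|\qquad\text{for }x\ge X+1.$$

*Proof.* Otherwise there are $\delta_i\to0$, data $\alpha_i,U_i,X_i,\psi_i$, and points $x_i\ge X_i+1$ where the conclusion fails. Put $b=b_2/2$. Translate and normalise so that $e^{-b|x-x_i|}|\psi_i(x)|$ is maximal at $x=0$ and $|\psi_i(0)|=1$. Then
$$|\psi_i(x)|\le e^{b(|x-x_i|-|x_i|)}\le e^{b|x|}. \tag{22}$$

By (6) and compactness, along a subsequence $\psi_i\to\psi\ge0$ locally uniformly. We may also assume $X_i\to X_*\in[-\infty,0]$ and $x_i\to x_*\in[-\infty,\infty]$. The limit vanishes for $x\le X_*$ and has $|\psi(0)|=1$, so $X_*<0$.

On $(X_*,\infty)$ we have $\langle\psi,J_j\rangle''=b_j^2\langle\psi,J_j\rangle$. The growth bound (22), together with the boundary condition if $X_*$ is finite, forces the components with $j\ge2$ to vanish. Thus $\psi=lJ$ there, with $l$ affine and nonnegative. Explicitly, $l=1$ if $X_*=-\infty$, and $l(x)=1+x/|X_*|$ otherwise.

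If $x_*=+\infty$, then (22) gives $l(1)\le e^{-b}$, which is false. If $x_*=-\infty$, then $X_*=-\infty$ and (22) gives $l(-1)\le e^{-b}$, which is also false. So $x_*$ is finite and $x_*\ge X_*+1$. Then $\psi_i(x_i)\to l(x_*)J$ with $l(x_*)>0$, contradicting the choice of $x_i$. ∎

Fix $s\in(0,1)$ and a small $\varepsilon$, to be chosen in terms of $s$. Take $X\ge1$ large enough for Lemmas 5 and 7. Below, $\lambda$ is sufficiently small in terms of $s$.

**Step 1: a positive solution.** For $R>X$, maximise $\int_X^R|\psi|^2$ over functions that vanish for $x\le X$ and satisfy $q[\psi]\le1$. We do not require $\psi\in L^2$.

These functions satisfy $|\psi(x)|^2\le x-X$ for $x\ge X$. Hence the maximum is attained by compactness, is continuous in $R$, and tends to 0 as $R\downarrow X$. It tends to $\infty$ as $R\to\infty$, because $q[\zeta J]=\int(\zeta'^2+\kappa\alpha^2\zeta^2)$ and $\alpha\to0$.

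Choose $R$ for which the maximum is $1/\lambda$. Taking the pointwise modulus does not change $q$, so there is a maximiser $\psi\ge0$. It solves
$$H\psi=U\psi\quad\text{on }(X,\infty),\qquad U=\lambda1_{(X,R)}.$$

On $(R,\infty)$ the function $n=|\psi|$ is convex and has $n'\in L^2$, so it is nonincreasing there. Thus $n$ attains its maximum at some $T\in(X,R]$. Rescale so that $n(T)=1$. Then $n'(T)=0$, $n(X)=0$ and $n''\ge-\lambda$ by (8). Hence
$$T-X\ge\sqrt{2/\lambda}. \tag{23}$$

Write $\psi=\varphi g+\xi$ with $\xi\perp g$. By Lemma 7 and $|g-J|\le C\varepsilon$, for $x\ge X+1$ we have
$$|\xi|\le C\varepsilon n,\qquad0<n/2\le\varphi\le n,\qquad\langle\psi,J\rangle\ge n/2. \tag{24}$$

**Step 2: comparison with $q_V$.** Let $\zeta\in C_c^\infty(X+1,\infty)$. Put $m=\zeta/\varphi$, $\Xi=m\xi$ and $\Psi=m\psi=\zeta g+\Xi$. By (6),
$$Q:=q[\Psi]=\int(Um^2+m'^2)n^2\ge\lambda\int_X^T\zeta^2+\int\varphi^2m'^2. \tag{25}$$
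By (16), $q[\Xi]\le2Q$. From (5) and $\langle g,D\Xi\rangle=-\langle Dg,\Xi\rangle$ we get
$$q(\Psi,\Xi)=\int(Um^2+m'^2)|\xi|^2-2\int m'\varphi\langle Dg,\Xi\rangle\le C\varepsilon Q.$$
The inequality uses (24), (25), (14) and $|Dg|\le C\varepsilon$. Therefore
$$Q=q(\Psi,\zeta g)+q(\Psi,\Xi)\le Q^{1/2}q[\zeta g]^{1/2}+C\varepsilon Q.$$
Applying (16) to $\zeta g$, we obtain
$$Q\le(1+C\varepsilon)q_V[\zeta]. \tag{26}$$

**Step 3: the solution is not too small near $X$.** On $[X+1,T]$ put
$$\sigma(x)=\frac1{\varepsilon\sqrt\lambda}+\int_x^T\varphi^{-2},\qquad k=\frac1{2\varphi^2\sigma}=-\tfrac12(\log\sigma)'.$$
Expand $0\le\int_{X+1}^T(\varphi m'+k\zeta)^2$, and integrate the cross term $(m^2)'/(2\sigma)$ by parts. This gives
$$\int_{X+1}^Tk^2\zeta^2\le\int\varphi^2m'^2+\frac{m(T)^2}{2\sigma(T)}.$$
Since $\varphi(T)\ge1/2$, the last term is at most
$$2\varepsilon\sqrt\lambda\,\zeta(T)^2\le2\varepsilon\int_X^T(\zeta'^2+\lambda\zeta^2).$$
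By (25) and (26), it follows that
$$\int_{X+1}^T(k^2+\lambda)\zeta^2\le(1+C\varepsilon)q_V[\zeta].$$

Choose $\varepsilon$ so that $1+C\varepsilon\le1/s$. Lemma 6(ii) provides $Y>X+1$, independent of $\lambda$, and (23) gives $T\ge Y+1$ for small $\lambda$. Hence
$$d_+(s^2\lambda)\ge\frac s2\log\frac{\sigma(Y)}{\sigma(T)}.$$
By Jensen's inequality, $\sigma(Y)\ge(\int_Y^{Y+1}\varphi)^{-2}$. We conclude that
$$\int_Y^{Y+1}\varphi\ge\varepsilon^{1/2}\lambda^{1/4}e^{-d_+(s^2\lambda)/s}. \tag{27}$$

**Step 4: the heat flow.** Let $u_0=1_{(Y,Y+1)}J$ and $u(t)=S(t)u_0$. Let $\tilde u$ be the solution with the same datum on the half-tube $x>X$, with a Dirichlet condition at $X$. By domain monotonicity of Dirichlet heat semigroups, $0\le\tilde u\le u$.

Take the cutoffs $\chi_\ell$ of Section 5. Since $D\psi\in L^2$ and $n\le1$, (7) shows that $H(\chi_\ell\psi)-U\chi_\ell\psi\to0$ in $L^2$ of the half-tube as $\ell\to\infty$. Therefore, uniformly in $t$,
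$$\frac d{dt}\int\langle\tilde u,\chi_\ell\psi\rangle\ge-\lambda\int\langle\tilde u,\chi_\ell\psi\rangle-o(1).$$
Integrate in $t$, let $\ell\to\infty$, and use $n\le 1$ and (24):
$$\int|u(t)|\,dx\ge e^{-\lambda t}\int\langle u_0,\psi\rangle\ge\tfrac12e^{-\lambda t}\int_Y^{Y+1}\varphi. \tag{28}$$

For a bounded Lipschitz weight $m$, (6) gives $\frac d{dt}\|mu\|^2\le2\|m'u\|^2$. Fix $t\ge1$ and apply this on $[0,t]$ to truncations of $e^{|x|/\sqrt t}$. We obtain $\|e^{|x|/\sqrt t}u(t)\|\le C_s$. Hölder's inequality now gives
$$\int|u(t)|\,dx\le\|e^{-(1-s)|x|/\sqrt t}\|\;\|u(t)\|^s\,\|e^{|x|/\sqrt t}u(t)\|^{1-s}\le C_st^{1/4}N(t)^s.$$
Combine this with (27) and (28), and write $\mu=s^2\lambda$:
$$\begin{aligned}-s\log N(t)&\le\lambda t+\tfrac14\log(\lambda t)+\tfrac12\log\tfrac1\lambda+s^{-1}d_+(\mu)+C_s\\&\le s^{-3}\big(\mu t+\tfrac12\log\tfrac1\mu+d_+(\mu)\big)+C_s.\end{aligned}$$
By reflection the same holds with $d_-$. Both estimates hold for all $t\ge1$ and $\mu\le\mu_0(s)$.

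Since $\Lambda(t)=o(t)$, restricting the infimum in (3) to $(0,\mu_0]$ does not change it for large $t$. This proves the second inequality in (19), and hence Theorem 2. ∎

## 9. Proof of Corollary 3

Consider the end $x\to+\infty$. We have $|\alpha(x\pm r)|\le C(1+r)^a(1+x)^{-a}$ for $x,r\ge0$. Dominated convergence in (1) gives
$$V(x)=x^{-2a}\big(V_\beta(x)+o(1)\big),$$
where $V_\beta$ is the periodic function obtained from (1) by replacing $\alpha$ with $\beta_+$. The averaging operators in (1) have Fourier multipliers $b_j/(b_j\mp i\nu)$. By Parseval's identity, $V_\beta$ has mean $c_+$.

So $V_\beta-c_+$ has a bounded primitive. Integration by parts gives, for $\zeta\in H_0^1(X,\infty)$,
$$\Big|\int(V-c_+x^{-2a})\zeta^2\Big|\le o(1)\int(\zeta'^2+x^{-2a}\zeta^2)\qquad(X\to\infty).$$
Put $\tilde q[\zeta]=\int(\zeta'^2+c_+x^{-2a}\zeta^2)$. Let $\tilde c=c_++\frac14$ if $a=1$, and $\tilde c=c_+$ if $a<1$. Then $\tilde c>0$ and $\tilde q[\zeta]\ge\tilde c\int x^{-2a}\zeta^2$, using Hardy's inequality when $a=1$. Hence for each $s\in(0,1)$ there is $X$ such that
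$$s\tilde q\le q_V\le s^{-1}\tilde q\quad\text{on }H_0^1(X,\infty). \tag{29}$$

We claim that, as $\lambda\to0$,
$$d_+(\lambda)\sim\int_1^\infty(\tilde cx^{-2a}-\lambda)_+^{1/2}dx\sim\begin{cases}\frac12\sqrt{\tilde c}\,\log(1/\lambda),&a=1,\\[2pt]I_a\,\tilde c^{\frac1{2a}}\lambda^{-\frac{1-a}{2a}},&a<1.\end{cases} \tag{30}$$
The second equivalence follows by rescaling $x$. We prove the first.

*Lower bound.* Apply Lemma 6(ii) with $k=(\tilde cx^{-2a}-\lambda)^{1/2}$ and $R=(\tilde c/\lambda)^{1/(2a)}$. Its hypothesis holds by (29). Let $\lambda\to0$ and then $s\to1$.

*Upper bound for $a=1$.* Let $(R,k)$ be $\lambda$-admissible. By Lemma 6(i) we may assume $R>2X$. Test (2) with $\zeta=\sqrt x$ on $[2X,R]$, cut off linearly on $[X,2X]$ and $[R,2R]$. By (29),
$$\int_{2X}^Rx(k^2+\lambda)\,dx\le s^{-1}\tilde c\log R+C_s.$$
The term containing $\lambda$ gives $\log R\le(\frac12+o(1))\log(1/\lambda)$. Cauchy–Schwarz and Lemma 6(i) give $\int_1^Rk\le(\tilde c/s)^{1/2}\log R+C_s$. Let $\lambda\to0$ and then $s\to1$.

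*Upper bound for $a<1$.* Let $(R,k)$ be $\lambda$-admissible, and let $I=[x,x/s]\subset[1,R]$. Test (2) with $\zeta=1$ on $I$, cut off linearly over length $x^a$ on each side. The two ramps contribute $O(x^{-a})=o(x^{-2a}|I|)$. So for $x$ large in terms of $s$,
$$\int_I(k^2+\lambda)\le s^{-2}\tilde cx^{-2a}|I|.$$
By Cauchy–Schwarz,
$$\int_Ik\le\int_I(s^{-4}\tilde cz^{-2a}-\lambda)_+^{1/2}dz.$$
Sum over the intervals $[s^{i+1}R,s^iR]$ that lie far enough out. The remaining bounded interval contributes at most $C_s$, by Lemma 6(i). Letting $\lambda\to0$ and then $s\to1$ completes the proof of (30).

The same argument applies to $d_-$. For $a=1$, Theorem 2 gives $\Gamma=\frac12+\frac12\sqrt{c+1/4}$, which is (a).

For $a<1$ we have $A(\lambda)\sim M\lambda^{-\gamma}$, with $\gamma=\frac{1-a}{2a}$ and $M=I_ac^{1/(2a)}$. Therefore
$$\Lambda(t)\sim\inf_{\lambda>0}(\lambda t+M\lambda^{-\gamma})=\frac{1+\gamma}\gamma(\gamma M)^{\frac1{1+\gamma}}\,t^{\frac\gamma{1+\gamma}}.$$
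By Theorem 2, this is (b). ∎
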